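\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\def\sA{{\mathsf A}}\def\sD{{\mathsf D}}\def\sE{{\mathsf E}}
\def\cA{{\mathcal A}}\def\cL{{\mathcal L}}\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}\def\cG{{\mathcal G}}
\def\bA{{\mathbb A}}\def\bC{{\mathbb C}}\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}\def\bQ{{\mathbb Q}}\def\bZ{{\mathbb Z}}
\def\fS{{\mathfrak S}}\def\fn{{\mathfrak n}}
\def\rH{{\mathrm H}}\def\JJ{{\mathrm J}}\def\tC{{\tilde C}}
\def\Nrd{\operatorname{Nrd}}\def\cor{\operatorname{cor}}
\def\dv{\operatorname{div}}\def\Aut{\mathrm{Aut}}
\def\cHom{{\mathcal H}om}\def\cEnd{{\mathcal E}nd}

\begin{document}
\title{Stable linearizability of singular cubic threefolds}
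\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify stably linearizable actions of finite groups on cubic threefolds with three singular points of type $\sA_n$, and on several types of cubic threefolds with two or four singular points. The answer involves an isogeny condition and is not constant in families.
\end{abstract}
\maketitle

\section{Introduction}

A generically free action of a finite group $G$ on a variety $X$ is {\em stably linearizable} if some $X\times\bP^n$, with trivial action on $\bP^n$, is equivariantly birational to the projectivization of a representation. We study this property for complex cubic threefolds $X\subset\bP^4$ with isolated double points. Projection from a fixed singular point linearizes the action, so we assume that there is no such point. We write $d(X)=\mathrm{rk}\,\mathrm{Cl}(X)-1$ for the defect.

Cheltsov, Marquand, Tschinkel, and Zhang \cite{CMTZ} found elements of order 2 or 3 that are not stably linearizable on {\em very general} members of families of types
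$$
2\sA_3,\ \ 2\sA_4,\ \ 2\sD_4,\ \ 3\sA_2,\ \ 3\sA_3,\ \ 2\sA_2+2\sA_1,\ \ 2\sA_3+2\sA_1,\ \ 4\sA_2;
$$
see \cite{CTZ} for $3\sA_1$. Their method, specialization, gives no information on a given cubic. Kresch, Tanimoto, and Tschinkel \cite{KTT} later proved nonlinearizability for all members of certain three-nodal families, which leaves the stable problem open.

Here we solve the stable problem for every cubic of these types and every $G$, with restrictions for $2\sD_4$ and $2\sA_3+2\sA_1$ stated below. In particular, we show that ``very general'' cannot be replaced by ``general''.

An automorphism $\sigma$ of prime order $p$ will be called {\em elliptic} if it fixes no singular point and a smooth plane cubic $F$ is a component of its fixed locus. We will put $\sigma$ in one of two normal forms. Each comes with a smooth projective curve $\tC$, an automorphism $\rho$ of $\tC$ of order $p$, and a double cover $r\colon\tC\to F$.
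\begin{itemize}
\item $p=2$: up to equivariant birationality,
\begin{equation}\label{eq:nf2}
z_1z_2=\phi(t)+ty^2,\qquad \sigma(z_1,z_2,t,y)=(z_2,z_1,t,-y),
\end{equation}
with $\phi$ squarefree of degree 3 or 4. Then $F$ is $w^2=\phi(t)$, $\tC$ is $w^2=\phi(v^2)$, $\rho(v,w)=(-v,-w)$, and $r(v,w)=(v^2,w)$.
\item $p=3$: $\sigma$ permutes $x_1,x_2,x_3$ cyclically on
\begin{equation}\label{eq:nf3}
x_1x_2x_3+q(x_4,x_5)(x_1+x_2+x_3)+f(x_4,x_5)=0.
\end{equation}
Then $F$ is $x^3+3qx+f=0$, $\tC$ is the normalization of
$$
\tC_0=\{v_1v_2+q=v_1^3+v_2^3+f=0\}\subset\bP^3,
$$
$\rho(v_1,v_2)=(\zeta v_1,\zeta^2v_2)$ with $\zeta=e^{2\pi i/3}$, and $r$ is $x=v_1+v_2$.
\end{itemize}
We call $\sigma$ {\em special} if there is a homomorphism $m\colon\JJ(\tC)\to\JJ(F)$ with
\begin{equation}\label{eq:special}
r_*=m\circ(1-\rho_*).
\end{equation}
For $p=2$ and cubic $\phi$, this asks for an isogeny between $w^2=\phi(t)$ and $u^2=t\phi(t)$ matching their 2-torsion (Lemma~\ref{lemm:isog}).

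\subsection*{Three singularities}

\begin{theo}\label{thm:three}
Let $X$ have exactly three singular points, of type $\sA_n$, permuted transitively by $G$.
\begin{enumerate}
\item If $G$ has no elliptic element, the action is stably linearizable.
\item If $\sigma\in G$ is elliptic and $9\nmid|G|$, the action is stably linearizable if and only if $\sigma$ is special.
\item If $\sigma\in G$ is elliptic and $9\mid|G|$, the action is stably linearizable if and only if $q=x_4^2$ and $f=cx_4^3+x_5^3$, in suitable coordinates, and \eqref{eq:special} has a solution commuting with $x_5\mapsto\zeta x_5$.
\end{enumerate}
\end{theo}

\subsection*{Two or four singularities}

\begin{theo}\label{thm:two}
Let $X$ be of one of the types below, let $G$ fix no singular point, and let $P\subseteq G$ be a Sylow $2$-subgroup. For $2\sD_4$, assume that $G$ preserves one of the three planes in $X$. The action is stably linearizable if and only if all elliptic involutions in $G$ are special and the following holds:
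\begin{itemize}
\item $2\sA_3$ with $d(X)=0$, $2\sA_4$, $2\sA_2+2\sA_1$, or $2\sA_3+2\sA_1$ with $d(X)=2$: $P$ has order $2$;
\item $2\sA_3$ with $d(X)=1$, or $4\sA_2$: $P$ is cyclic;
\item $2\sD_4$: each involution in $G$ that fixes the singular points fixes a plane of $X$ pointwise.
\end{itemize}
\end{theo}

Two actions were singled out as open in \cite[Section 1]{CMTZ}: that of $C_4$ in type $2\sA_3$, and that of $C_2\subset C_6$ in type $2\sA_4$. Neither is stably linearizable. On the other hand, special members are dense in the families of types $2\sA_4$, $2\sD_4$, and $3\sA_3$ with an elliptic element, and the action of $\fS_3\times C_3$ on
\begin{equation}\label{eq:example}
x_1x_2x_3+2x_4^2(x_1+x_2+x_3)-20x_4^3+x_5^3=0
\end{equation}
is stably linearizable (Section~\ref{sect:exam}).

We do not obtain a classification for $2\sA_2$, or for $2\sD_4$ when $G$ permutes the planes transitively; there our methods give only necessary conditions. The other cases in \cite{CMTZ} are not revisited.

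Our main obstruction is a class in Galois cohomology of degree 3. For quadric bundles it goes back to \cite{CTS}. Colliot-Th\'el\`ene and Pirutka \cite{CTP} used it to derive universal $\mathrm{CH}_0$-triviality of certain real threefolds from complex multiplication. We pass from the vanishing of this class to stable rationality. The construction uses Hecke modifications, in the spirit of \cite{KS}, and spaces of sections of quadrics or, for $p=3$, of the Cayley plane. A different stable rationality construction for cubic threefolds is given in \cite{TZ}.

Section~\ref{sect:obs} contains the obstructions and Section~\ref{sect:constr} the construction. We apply them to cubics with two, three, and four singular points in Sections~\ref{sect:two}--\ref{sect:four}, and end with examples.

\section{Obstructions}\label{sect:obs}

\subsection*{Twists}
Let $V$ be a faithful representation of $G$, $K=\bC(V)^G$, and $X_K$ the twist of $X$ by the torsor $\bC(V)/K$. The action is stably linearizable if and only if $X_K$ is stably rational over $K$, see \cite{DR} or \cite[Section 2]{KT}. For $P\subseteq G$ we put $K_P=\bC(V)^P$.

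All fields contain $\bC$, and Galois cohomology has coefficients in $\bZ/p$, $p\in\{2,3\}$. If $\beta$ is the class of an algebra of degree $p$, then $s$ is a reduced norm if and only if $\beta\cup(s)=0$ \cite{MS}.

\subsection*{Reduced norms}
Let $K$ be any such field, $t\colon C\to\bP^1$ a geometrically integral double cover, and $A$ a central simple algebra of degree $p$ over $K(C)$, with class $\beta$. Let $Z_1\to\bP^1$ have as generic fiber the Weil restriction to $K(t)$ of the Severi--Brauer variety of $A$. We say that $t\colon Y\dashrightarrow\bP^1$ is {\em governed} by $(C,A)$ if its generic fiber is stably birational to that of $Z_1$. Then $\beta$ vanishes in the function field of $Y\times_{\bP^1}C$. For instance, a quadric surface bundle is governed by its discriminant cover and its even Clifford algebra.

On a product $Y\times C$, primes indicate pullbacks from $C$.

\begin{lemm}\label{lemm:N}
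If $Y$ is stably rational and governed by $(C,A)$, then
\begin{equation}\label{eq:N}
\beta'\cup\big(\delta\epsilon(t-t')\big)=0\quad\text{over }K(Y\times C),
\end{equation}
for some $\delta\in K(Y)^\times$ and $\epsilon\in K(C)^\times$.
\end{lemm}

\begin{proof}
Let $Y\times\bA^n$ be rational, with function field $L$. Join a general $K$-point, at $\tau=0$, to the generic point, at $\tau=1$, by a rational curve over $L$. Along it, $t=P(\tau)/Q(\tau)$, with coprime polynomials $P,Q$. The \'etale algebra $L(C)[\tau]/(P-t'Q)$ splits $\beta'$. The norm of $(\tau-1)/\tau$ from it is a multiple of $(t-t')/(t_0-t')$ by an element of $L^\times$, where $t_0\in K$. Now specialize the coordinates on $\bA^n$.
\end{proof}

By the specialization homomorphisms in Galois cohomology, \eqref{eq:N} implies a relation of the same form at each smooth point of $Y$ where $t$ is regular.

\subsection*{Special elements}
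In either normal form, put $\kappa\colon\tC\to C=\tC/\rho$, and let $\chi$ be the character defining this cover. The curves $C$ and $F$ have degrees $2$ and $p$ over $\bP^1$, with coordinate $t$, respectively $x_5/x_4$, and $\tC$ is birational to $F\times_{\bP^1}C$. We allow twists of this configuration over a field $K_1$ by automorphisms commuting with $\rho$ and $r$, provided that $\tC(K_1)\ne\emptyset$.

\begin{lemm}\label{lemm:cob}
Equation \eqref{eq:special} is solvable over $K_1$ if and only if
\begin{equation}\label{eq:F}
\chi'\cup\big(\delta\epsilon(t-t')\big)=0\quad\text{over }K_1(F\times C),
\end{equation}
for some $\delta\in K_1(F)^\times$ and $\epsilon\in K_1(C)^\times$. If $\kappa$ is ramified over $t=\infty$, one can take $\delta=1$.
\end{lemm}

\begin{proof}
Let $M$ be the group of divisors on $F\times\tC$, modulo pullbacks from the factors. It is a permutation module for $\rho$, and its quotient by principal divisors is $\mathrm{Hom}_{K_1}(\JJ(\tC),\JJ(F))$. In $M$ we have $\dv(t-t')=N\Gamma$, where $N=\sum\rho^i$ and $\Gamma$ is the graph of $r$. Relation \eqref{eq:F} says that $\delta\epsilon(t-t')$ is the norm of a function $h$ on $F\times\tC$. Such $\delta,\epsilon$ exist exactly when $\Gamma-\dv(h)$ lies in $\ker N=(1-\rho)M$. This proves the equivalence.

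In the ramified case, the residue of \eqref{eq:F} at $t'=\infty$ shows that $\delta$ is geometrically a $p$-th power. It is thus a constant times a $p$-th power, and the constant can be absorbed in $\epsilon$.
\end{proof}

\begin{coro}\label{coro:nec}
Let $K=K_1(a)$, with $a$ an indeterminate. Let $Y$ be governed by $(C_K,A)$, with $\beta=\pm(a)\cup\chi$, and contain the generic point of $F_K$ as a smooth point, compatibly with $t$. If $Y$ is stably rational, then \eqref{eq:special} is solvable over $K_1$.
\end{coro}

\begin{proof}
Specialize \eqref{eq:N} to $F_K$. Since $(a,a)=0$, we may take $\delta$ and $\epsilon$ to be units along $a=0$. The residue there is \eqref{eq:F}.
\end{proof}

\begin{lemm}\label{lemm:split}
If $\sigma$ is special, then $g(C)\ge1$. If, moreover, $g(C)=2$ and $\kappa$ is \'etale, then $\kappa$ is the pullback of an isogeny of elliptic curves $\tC_1\to C_1$ by a map $\pi\colon C\to C_1$ of degree prime to $p$.
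\end{lemm}

\begin{proof}
Hats denote dual homomorphisms. Put $\nu=m\kappa^*\colon\JJ(C)\to\JJ(F)$ and $n=\nu\hat\nu=mN\hat m$. From $2=r_*r^*=m(2-\rho-\rho^{-1})\hat m$ we get $n=2m\hat m-1$ for $p=2$, and $n=3m\hat m-2$ for $p=3$. So $p\nmid n$ and $\nu\ne0$.

In genus 2, let $\iota\colon C_1\to\JJ(C)$ be the identity component of $\ker\nu$, and let $\pi$ be induced by $\hat\iota$. The endomorphism $n-\hat\nu\nu$ has image $C_1$, acts on it as $n$, and factors through $\hat\iota$. Hence $\deg\pi=\hat\iota\iota$ divides $n$. It also acts as $n$ on $\ker\kappa^*$, so that $\ker\kappa^*\subset C_1$.
\end{proof}

In this situation, let $e=\deg\pi$. Applying $e-\pi^*\cor_\pi$ to \eqref{eq:F} eliminates $\delta$. So, for special $\sigma$ and with all maps defined over $K_1$,
\begin{equation}\label{eq:sstar}
\chi'\cup(s_*)=0\text{ over }K_1(F\times C),\qquad
s_*=\begin{cases}\epsilon\,(t-t'),\\ \epsilon\,(t-t')^e/N_\pi(t-t'),\end{cases}
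\end{equation}
in the ramified and the \'etale case, respectively, for some $\epsilon\in K_1(C)^\times$.

\subsection*{Fixed curves}
Fixed curves are compared with intermediate Jacobians in \cite{KTT}. We need a comparison that survives stabilization.

\begin{prop}\label{prop:hodge}
Let $\tilde X$ be a smooth projective threefold with a stably linearizable $G$-action, and $\sigma\in G$ a central element of prime order $p$. Let $F$ be a $G$-stable component of $\tilde X^\sigma$ which is a curve of positive genus. Then there is a nonzero equivariant morphism of Hodge structures $\rH^3(\tilde X,\bQ)\to\rH^1(F,\bQ)(-1)$.
\end{prop}

\begin{proof}
Write $\rH^*_\sigma$ for integral $\langle\sigma\rangle$-equivariant cohomology. For any smooth projective $G$-variety $Y$, restriction and the K\"unneth formula give
$$
\lambda_Y\colon\rH^3_\sigma(Y)\to\rH^1(Y^\sigma,\bZ/p).
$$
Say that $Y$ has property (L) if $\lambda_Y$ lifts to a $G$-equivariant morphism of Hodge structures with values in $\rH^1(Y^\sigma,\bZ)(-1)$. Projective spaces have (L), and if $Y\times\bP^n$ has (L), then so does $Y$.

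Let $Y'\to Y$ be an equivariant blowup with smooth center $Z$ and exceptional divisor $E$. Then $\rH^3_\sigma(Y')=\rH^3_\sigma(Y)\oplus\rH^1_\sigma(Z)$. On the second summand, $\lambda_{Y'}$ is zero on fixed components not contained in $E$. On the others it is the pullback, multiplied by the weight of $\sigma$ on $\cO(E)$. So (L) passes from $Y$ to $Y'$.

Conversely, over each component of $Y^\sigma$ take its strict transform or, if it lies in $Z$, the projectivized normal eigenbundle with least weight in $\{0,\dots,p-1\}$. This choice is $G$-equivariant and preserves $\rH^1$, so (L) passes from $Y'$ to $Y$. By equivariant weak factorization \cite{AKMW}, $\tilde X$ has (L).

It remains to see that $\lambda_{\tilde X}$ maps onto $\rH^1(F,\bZ/p)$. We have $\rH^5(\tilde X,\bZ)=0$, and $\rH^4(\tilde X,\bZ)$ is dual to the stably permutation module $\mathrm{Pic}(\tilde X)$. Thus the mapping torus of $\sigma$ has torsion-free $\rH^5$ and $\rH^7$, while $\rH^5_\sigma(\tilde X)$ and $\rH^7_\sigma(\tilde X)$ are torsion. By the Gysin sequence, multiplication by a generator of $\rH^4_\sigma(\mathrm{pt})$ maps $\rH^3_\sigma(\tilde X)$ onto $\rH^7_\sigma(\tilde X)=\rH^7_\sigma(\tilde X^\sigma)$. The last group has $\rH^1(F,\bZ/p)$ as a summand.
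\end{proof}

\section{Stable rationality constructions}\label{sect:constr}

\subsection*{Modules over an order}
Let $C$ be a geometrically integral projective curve over $K$, possibly singular, and $A$ a central simple algebra of degree $p\in\{2,3\}$ over $K(C)$. Let $\cA\subset A$ be a sheaf of orders with reduced characteristic polynomials defined over $\cO_C$. Fix a finite set $S$ such that $U=C\setminus S$ is smooth and $\cA|_U$ is Azumaya. A {\em module} will be a locally free left $\cA$-module $E$ of rank one; the reduced norm defines a line bundle $\det E$.

Fix a line bundle $\cL$. Let $\hat Z$ parametrize pairs $(s,E)$, where $s\in\rH^0(\cL)$ has simple zeros, all in $U$, and $E\supset\cA$ is a module such that $E/\cA$ has length $p$ at each geometric zero of $s$ and vanishes elsewhere. The fiber over $s$ is the Weil restriction of the Severi--Brauer scheme of $\cA|_{s=0}$. Equivalently, $\hat Z$ parametrizes modules with an isomorphism $\det E\simeq\cL$ and a section whose norm has simple zeros, all in $U$. We assume:
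\begin{itemize}
\item[\bf(V)] $\rH^1(C,E)=0$ for some geometric point of $\hat Z$.
\end{itemize}
We fix $(s_0,E_0)\in\hat Z(K)$ and an effective Cartier divisor $\fn$ with support $S$. Let $B$ be the variety of triples $(s,E,j)$, with $\rH^1(E)=0$ and $j\in(\cA|_\fn)^\times$ of norm $s_0/s$. Thus $j$ is an isomorphism $E_0|_\fn\to E|_\fn$ compatible with determinants. We assume that $B$ is geometrically irreducible. A field $L\supseteq K(B)$ is called {\em neutral} if $s/s_0$ is a reduced norm of $A$ over $L(C)$.

\begin{theo}\label{thm:constr}
Let $\fn$ be sufficiently large.
\begin{enumerate}
\item If $K(B)$ is neutral, then $B$ is stably rational over $K$.
\item If $S=\emptyset$, there is a $K$-rational variety $T$ dominating $B$, with geometrically integral generic fiber $Y$, such that $K(T)$ is neutral and $Y_L$ is rational for every neutral $L$.
\end{enumerate}
\end{theo}

\begin{proof}
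{\em Step 1: a cone.} For a point of $B$, identify $\det E$ with $\det E_0$. For $p=2$, put
$$
\cV=\cHom(E_0,E)\oplus\cEnd(E_0),
$$
and consider the cone of zeros of the quadratic form $\Nrd x-\Nrd z$. For $p=3$, put
$$
\cV=\cHom(E_0,E)\oplus\cHom(E,E_0)\oplus\cEnd(E_0),
$$
and consider the singular cone of the cubic form
$$
\Nrd x+\Nrd y+\Nrd z-\operatorname{Trd}(zyx).
$$
It is given by $x^\#=zy$, $y^\#=xz$, $z^\#=yx$, where $\#$ is the adjugate. For invertible $z$, these equations amount to $yx=z^\#$ and $\Nrd x=\Nrd z$.

Let $D$ be an effective divisor on $U$ of large degree. Let $T$ be the reduced scheme of points of $B$ together with a section of $\cV(D)$ in the cone, such that $x\equiv j$ and $z\equiv1\pmod\fn$, and $\Nrd z$ has simple zeros. Let $Y$ be the generic fiber of $T\to B$.

{\em Step 2: $T$ is rational, if nonempty.} The section $z$ varies in an open subset of an affine space. Put $z^\natural=\Nrd z$ for $p=2$, and $z^\natural=z^\#$ for $p=3$. Via $x$, we have
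$$
E_0\subset E(D)\subset(z^\natural)^{-1}E_0(2D).
$$
At each zero of $\Nrd z$, the algebra $\cA$ is split, since $\operatorname{coker}z$ has length $p$. The quotient of the outer terms is a sum of two simple modules there, and $E(D)$ selects a simple submodule, i.e., a point of $\bP^1$.

Conversely, such choices determine $E$, $x$, and $y$. The equation $\Nrd x=\Nrd z$ determines $\det E\simeq\cL$, and $j=x|_\fn$. To recover a point of $B$, it remains to choose a section of $E$. Thus $T$ is the bijective image of an open subset of a vector bundle, with fiber $\rH^0(E)$, over the locus $\rH^1(E)=0$ in a Weil restriction of $\bP^1$ over the space of $z$. This proves the claim.

{\em Step 3: sections of the cone.} Let $L$ be neutral. There is a generic isomorphism $E_0\to E$ of norm one over $L$. The group $\mathrm{SL}_1(A)$ has rank at most 2, hence is rational and satisfies weak approximation. Also, $j$ lifts to an isomorphism of norm one over the completions at $S$. We may thus assume that our isomorphism is regular at $S$ and induces $j$. It identifies the generic fiber of $\cV$, and its stalks at $S$, with those for $E=E_0$. The congruences become $v\equiv v_0$, where $v_0=(1,1)$, respectively $(1,1,1)$.

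For $E=E_0$, the quadratic form is hyperbolic, and the cubic form is the norm of the Tits construction $J(A,1)$, the split Albert algebra \cite[\S\S39--40]{KMRT}. We therefore have a decomposition $V_0\oplus V_1\oplus V_2$ over $K(C)$, of dimensions $(1,6,1)$ or $(1,16,10)$, with $V_0$ spanned by $v_0$. The vectors of the cone with nonzero first coordinate are
$$
v=\lambda\,(1,\xi,\gamma(\xi)),
$$
for a quadratic map $\gamma\colon V_1\to V_2$. The variety $\{\gamma=0\}\subset\bP(V_1)$ is a split quadric or the split spinor tenfold. It is rational and spans $\bP(V_1)$.

Over $U_L$, the connected isometry group $\cG$ of the form is semisimple and generically split. The parabolic subgroup stabilizing $V_2\subset V_1\oplus V_2$ extends over $U_L$, and the same description of the cone holds Zariski locally. So $\lambda$ is a section of $\cV_0(D)$, for a quotient line bundle $\cV_0$ of $\cV$. Likewise, $\xi$ is a rational section of a torsor under the Lie algebra $\Lambda$ of the abelian unipotent radical.

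Near $S$, the vectors $v-v_0$ and $(\lambda-1,\xi,0)$ differ by terms of order at least two in $(\lambda-1,\xi)$. For $\fn$ large, independently of $L$, the congruence $v\equiv v_0$ is thus equivalent to the linear condition $(\lambda-1,\xi,0)\equiv0$. This condition extends $\cV_0$ and $\Lambda$ to torsion-free sheaves on $C_L$. Now $\lambda$ is a section of a torsor under $\cV_0(D)$. Given $\lambda$, the section $\xi$ belongs to a torsor under $\Lambda$ and is regular at $S$.

For large $D$, the possible $\lambda$ form an affine space, whose general member has simple zeros $c_1,\dots,c_n\in U$. Then $v$ is regular exactly when $\xi$ has at most simple poles, located at the $c_i$, with polar parts in $\{\gamma=0\}$. Choose lines $\ell_i\subset\{\gamma=0\}$ in the fibers of $\Lambda$ at the $c_i$. These choices form a Weil restriction of a rational variety. Let $\Lambda'\supset\Lambda$ allow simple poles along the $\ell_i$.

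Fix a very ample divisor $H$. The dual of $\rH^1(\Lambda'(-H))$ consists of the maps $\Lambda(-H)\to\omega_C$ that kill all $\ell_i$. A nonzero map vanishes at a bounded number of points, and the admissible lines span the fibers. Choosing the lines one at a time, we obtain $\rH^1(\Lambda'(-H))=0$ for large $n$ and general $\ell_i$. Then $\Lambda'$ is globally generated, $\rH^1(\Lambda')=0$, and the possible $\xi$ form an affine space. A general $\xi$ has nonzero polar parts and determines the $\ell_i$. We have found an $L$-rational open subset $R$ in the space of sections of the cone satisfying the congruences.

{\em Step 4: $R$ meets $Y_L$.} A geometric fiber of the projectivized cone is a quadric of dimension 6 or the Cayley plane, with Picard group generated by the hyperplane class. Its divisor $\{\Nrd z=0\}$ has degree $p\le3$. It is invariant under $(\mathrm{SL}_p)^p$, which preserves no hyperplane. So no component is a hyperplane section, and the divisor is reduced.

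As $\Lambda'$ is globally generated, Bertini's theorem shows that $\Nrd z$ has simple zeros away from the $c_i$, for general $\xi$. For the same reason, if $\ell_i$ and $\xi$ are general, then $v(c_i)$ is a general point of the hyperplane section $\{\lambda=0\}$. Hence $\Nrd z(c_i)\ne0$.

{\em Step 5: conclusion.} Taking $L=K(B)$, we find that $T$ is rational and has a rational generic fiber over $B$. This proves (1).

For (2), note that $\bar K(B)$ is neutral, by Tsen's theorem. By Steps 2--4, $Y_{\bar K(B)}$ is irreducible and rational, so $Y$ is geometrically integral. The map $xz^{-1}$ shows that $K(T)$ is neutral.

It remains to choose $D$ independently of $L$, which we do by Harder's reduction argument \cite{Har}. Since $S=\emptyset$, we may use any parabolic subgroup of the given type in Step 3. Take the one containing a Borel subgroup of $\cG$ whose Lie algebra has maximal degree. For each simple root, this Borel subgroup gives a section of least self-intersection of a $\bP^1$-bundle over $C_L$. By Riemann--Roch, that number is bounded above in terms of $C$. Thus $\Lambda$ is filtered by root line bundles of degrees bounded below. The degree of $\cV_0$ is bounded below as well, since $\cV$ is defined over $K(B)$. These bounds control all choices in Step 3.
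\end{proof}

\subsection*{Cubic threefolds}
Let $X$ be a cubic threefold over $K$, governed by $(C,A)$, with $Z_1(K)$ dense. Choose a double cover $C_0\to\bP^1$ birational to $C$, of arithmetic genus $g\in\{1,2\}$, and an order $\cA$ on $C_0$. Let $\cL$ be the pullback of $\cO(g)$. All its sections come from $\bP^1$, so that, birationally,
$$
\hat Z=Z\times\bG_m,\qquad Z=\mathrm{Sym}^gZ_1,\qquad
\frac s{s_0}=c\prod_{i=1}^g\frac{t_i-t'}{t_{0,i}-t'}.
$$
Here $c$ is the coordinate on $\bG_m$, and $s_0$ comes from general $K$-points of $Z_1$. The third intersection point of a secant line shows that $\mathrm{Sym}^2X$ is birational to $X\times\bP^3$ \cite{GS}. Hence $Z$ is stably birational to $X$.

Suppose that \eqref{eq:N} holds. Specializing it to the $t_{0,i}$ and taking norms to $K(Z)$, we get
\begin{equation}\label{eq:c}
s/s_0\equiv c\,\delta_1\quad\text{modulo reduced norms},
\end{equation}
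with $\delta_1\in K(Z)^\times$, and $\delta_1=1$ if $\delta=1$.

Our orders will contain $\cO_\tC$ or $\cO_{\tC_0}$. A lift $\Sigma$ of the divisor of $s$ to this curve gives a point $E=\cA\otimes\cO(\Sigma)$ of $\hat Z$. If $\cA$ is geometrically the skew group algebra of $\langle\rho\rangle$, then $E\simeq\cO(\Sigma)^{\oplus p}$ as a sheaf. In that case {\bf(V)} holds as soon as some $\Sigma$ is a nonspecial divisor.

\begin{prop}\label{prop:etale}
Assume that $C_0=C$ is smooth and $\cA=\pi^*\cA_1$, where $\pi\colon C\to C_1$ has degree $e$ prime to $p$, $(C_1,o)$ is an elliptic curve, and $\cA_1$ is Azumaya and split at $o$. Assume {\bf(V)} for $(\cA,\cL)$ and for $(\cA_1,\cO(o))$. If
$$
\beta'\cup\big(\epsilon(t-t')^e/N_\pi(t-t')\big)=0\quad\text{over }K(X\times C),
$$
for some $\epsilon\in K(C)^\times$, then $X$ is stably rational.
\end{prop}

\begin{proof}
Put $L=K(X)$ and $s_1=N_\pi((t-t')/(t_{0,1}-t'))$. Each closed point of $\dv(s_1)$ splits $\cA_1$ or has multiplicity divisible by $p$. So there is a fractional left ideal of $\cA_1$ over $L$ with norm $\cO(o+\dv(s_1))$. Its Euler characteristic is $p$, so it has a nonzero section. Unless the algebra is split over $L(C_1)$, the norm of this section is a nonzero element of $Ls_1^{-1}$. In either case, $s_1$ is a reduced norm up to $L^\times$, and \eqref{eq:N} follows.

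Replace the coordinate $c$ by $c\,\delta_1$. By \eqref{eq:c}, a field is neutral if and only if $c$ is a reduced norm over it. For $(\cA_1,\cO(o))$, the variety $\hat Z$ is $\bP^{p-1}\times\bG_m$, and $s/s_0=c$. As $p\nmid e$, a constant is a reduced norm on $C$ if and only if it is one on $C_1$.

Let $T$ and $T_1$ be the rational varieties given by Theorem~\ref{thm:constr}(2) for the two curves. The main component of $T\times_{\bG_m}T_1$ is rational over $K(T)$, and also over $K(Z\times T_1)$. Hence $Z$ is stably rational.
\end{proof}

\section{Two singular points}\label{sect:two}

\subsection*{Elliptic involutions}
For \eqref{eq:nf2}, the curve $C$ is $u^2=t\phi(t)$, with $u=vw$, and $\chi=(t)$. If $\deg\phi=4$ and $\phi(0)=0$, we replace $t$ by $1/t$ to get $\deg\phi=3$. If $\deg\phi=3$ and $\phi(0)=0$, then $C$ is rational, and $\sigma$ is not special by Lemma~\ref{lemm:split}. In the next two statements, $\phi(0)\ne0$.

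\begin{lemm}\label{lemm:isog}
Let $\deg\phi=3$. Then $\sigma$ is special if and only if some isogeny $(F,\infty)\to(C,(0,0))$ preserves the $t$-coordinates of the points of order two. This fails for $\phi=t^3+c$.
\end{lemm}

\begin{proof}
Equation \eqref{eq:special} is solvable if and only if $r_*+\nu\kappa_*$ is divisible by 2, for some $\nu\colon\JJ(C)\to\JJ(F)$. This means that $r^*=\kappa^*\hat\nu$ on $2$-torsion. The ratios of the linear factors of $\phi$ represent the nonzero classes in $\rH^1(-,\bZ/2)$ on both $F$ and $C$, and $\kappa^*$ is injective. The first claim follows.

For $\phi=t^3+c$, the map $t\mapsto\zeta t$ lifts to automorphisms of order 3 of $F$ and $C$, which permute the points of order two in the same way. They act on differentials by $\zeta$ and $\zeta^{-1}$. So every isogeny intertwines one with the inverse of the other, and cannot match these points.
\end{proof}

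\begin{prop}\label{prop:model}
Let $\phi\in\bC[t]$ define a special involution. Let $X$ be a cubic threefold over $K$, governed by $C\colon u^2=b\,t\phi(t)$, $b\in K^\times$, and $A=(\varpi,t)$. Then $X$ is stably rational in the following cases:
\begin{itemize}
\item[(a)] $\deg\phi=4$, $b=1$, and $\varpi\in K^\times$;
\item[(b)] $\deg\phi=3$ and $\varpi\in K^\times$;
\item[(c)] $\deg\phi=3$ and $\varpi=u$.
\end{itemize}
\end{prop}

\begin{proof}
The fibers of $Z_1$ over general $t\in\bC$ are rational, so $Z_1(K)$ is dense.

{\em The norm relation.} In (a), put $M=\bC(t)(C)$ and $\alpha=(t',s_*)$, with $s_*$ from \eqref{eq:sstar}; by Tsen's theorem, we may take $\epsilon=1$. In (b) and (c), put $M=\bC(t,t')$ and $\alpha=(t',t-t')$. In all cases, $\alpha\in\mathrm{Br}(M)$ is split by $\sqrt t$, since $(t',t-t')$ is.

It is also split by $\sqrt{\phi\,t'\phi'}$. In (a), this is \eqref{eq:sstar}. Otherwise, apply Lemma~\ref{lemm:cob} to the quadratic twist by an indeterminate $b_1$. Specializing $t$ to a root of $\phi$ shows that $(t',\epsilon)=0$. So $\alpha$ splits over $M(b_1,\sqrt{b_1\phi},\sqrt{b_1t'\phi'})$, which is purely transcendental over $M(\sqrt{\phi\,t'\phi'})$.

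By the common slot lemma, $\alpha=(t,h)=(\phi\,t'\phi',h)$ for some $h\in M^\times$. Thus $h$ is the norm of some $h_1\in M(u/u')$. This field contains $\varpi/\varpi'$ and has cohomological dimension 2. Corestricting from $(X\times_{\bP^1}C)\times C$, we get
$$
(\varpi')\cup\alpha=\cor(\varpi',t,h_1)=\cor(\varpi,t,h_1)=0.
$$

{\em The order.} Take $C_0=C$. On $\tC\colon w^2=b\phi(v^2)$, put
$$
\cA=\cO_\tC\oplus\mathbf i\,\cO_\tC(\Delta),\qquad \mathbf i^2=\varpi,\qquad \mathbf i\,v=-v\,\mathbf i.
$$
In (a) and (b), let $\Delta=0$. In (c), factor $\phi(v^2)=\psi(v)\psi(-v)$ and let $\Delta=W-2H$. Here $W$ is the sum of the three Weierstrass points with $\psi(v)=0$, and $H$ is the polar divisor of $v$. Then $\dv(u)-\Delta-\rho\Delta$ is the divisor of zeros of $v$, so $\cA$ is an order. The set $S$ is empty in (a), is the fiber over $\infty$ in (b), and consists of the fibers over $\infty$ and $0$ in (c).

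Let $\Sigma$ be a sum of $g$ general divisors $(v,w)+(-v,w)$. It consists of $g+1=g(\tC)$ points with distinct $v$-coordinates, so it is nonspecial. In (c), we also need $\rH^1(\cO(\Delta+\Sigma))=0$. This holds because the sections of $K_\tC-\Delta=3H-W$ are spanned by $w$ and $\psi(v)$, and $\psi$ is not even. So {\bf(V)} holds. Case (a) now follows from Lemma~\ref{lemm:split} and Proposition~\ref{prop:etale}, with $\cA_1=\cO_{\tC_1}\oplus\mathbf i\,\cO_{\tC_1}$.

{\em The variety $B$ in (b) and (c).} Here \eqref{eq:c} holds with $\delta_1=1$. Up to a torsor under a unipotent group, $j$ is given by its reduction modulo the radical of $\cA$ at $S$. The fiber of $C$ over $\infty$ is $R=K[\sqrt b]$. There $s/s_0=c$, and the residue algebra is $R[\sqrt{\varpi_0}]$, with $\varpi_0=\varpi$ in (b) and $\varpi_0=\sqrt b$ in (c). So the pairs $(c,\bar j_\infty)$ correspond to the elements of $R[\sqrt{\varpi_0}]$ whose norm to $R$ is a nonzero scalar. They form an open subset of a quadric cone with a smooth $K$-point, which is rational.

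Over its function field, $(\varpi_0,c)$ splits after extension to $R$. By Tsen's theorem, $t$ is the norm of some $h_2\in\bC(t,u/\sqrt b)$, and $(\varpi/\varpi_0,h_2)=0$. Hence
$$
\beta\cup(c)=\cor_{R/K}(\varpi_0,h_2,c)=0,
$$
and $s/s_0$ is a reduced norm. In (c), the remaining coordinate $\bar j_0$ lies on the conic with class $(b,(s/s_0)|_{t'=0})$. This is the residue of $\beta\cup(s/s_0)=0$ at $t'=0$, so the conic is split. Thus $B$ is rational over $K(Z)$, the field $K(B)$ is neutral, and Theorem~\ref{thm:constr}(1) applies.
\end{proof}

\begin{coro}\label{coro:inv}
An involution of a cubic threefold with normal form \eqref{eq:nf2} is stably linearizable if and only if it is special.
\end{coro}

\begin{proof}
The twist over $\bC(a)$ is the quadric bundle $\langle1,\phi,a,at\rangle$, governed by $C$ and $(a,t)$. Apply Corollary~\ref{coro:nec} and Proposition~\ref{prop:model}.
\end{proof}

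Binary forms over $\bC(t)$ are determined by their discriminants. So we obtain the normal form \eqref{eq:nf2} from any presentation
\begin{equation}\label{eq:pre}
y_1^2+ty_2^2=Q(s),\qquad\sigma(t,s,y_1,y_2)=(t,s,-y_1,-y_2),
\end{equation}
where $Q\in\bC(t)[s]$ is quadratic, with discriminant $\phi$.

\subsection*{Obstructed subgroups}
As in \cite[Section 5]{CMTZ}, a pair of singular points identifies the complement of a hyperplane section of $X$ with
$$
z_1z_2=f(x,y).
$$
The stabilizer of the pair acts affinely on $x,y$ and monomially on $z_1,z_2$. Let $D$ be the smooth model of $\{f=0\}$, and $\mathrm{sgn}$ the sign of the permutation of the pair. On an equivariant resolution $\tilde X$, the boundary components are rational, and the two families of lines over $D$ give
\begin{equation}\label{eq:H3}
\rH^3(\tilde X,\bQ)\simeq\rH^1(D,\bQ)(-1)\otimes\mathrm{sgn};
\end{equation}
compare \cite[Section 6]{KTT}.

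\begin{lemm}\label{lemm:bad}
The action is not stably linearizable if $G$ contains an elliptic involution $\sigma$ and a commuting involution $\sigma_1\ne\sigma$, such that either
\begin{enumerate}
\item $\sigma_1$ is $z_1\leftrightarrow z_2$ and fixes $F$ pointwise, or
\item $\sigma_1$ is elliptic and $g(D)=1$.
\end{enumerate}
\end{lemm}

\begin{proof}
In (1), $\sigma_1$ acts by $-1$ on $\rH^3$ and trivially on $\rH^1(F)$. In (2), it acts trivially on $\rH^3$, by Proposition~\ref{prop:hodge} for $\langle\sigma_1\rangle$. It induces a nontrivial linear involution of the plane of $F$, and so acts by $-1$ on $\rH^1(F)$. Both contradict Proposition~\ref{prop:hodge} for $\langle\sigma,\sigma_1\rangle$.
\end{proof}

We now prove Theorem~\ref{thm:two} for cubics with two singular points.

\subsection*{Singularity types $2\sA_3$ with no plane, and $2\sA_4$}
By \cite[Section 5]{CMTZ}, we may take
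$$
f=x^2y^2-c_0-c_1(x+y)-c_2(x^2+y^2)-c_3xy,
$$
with $c_2=0$ exactly for $2\sA_4$. For $2\sA_3$, automorphisms are signed permutations of $x,y$. For $2\sA_4$, we have $\Aut(X)=C_2$, unless $c_0=c_3=0$, when it is $C_6$.

An involution switching the singular points is elliptic, and can be taken to be $x\leftrightarrow y$, $z_1\leftrightarrow z_2$. Put $z_{1,2}=z_+\pm z_-$, $\tau=z_+-xy$, $t=2\tau+c_3-2c_2$, and $s=x+y$. The equation becomes
$$
4z_-^2+t(x-y)^2=(t+4c_2)s^2+4c_1s+4(\tau^2+c_0).
$$
This is \eqref{eq:pre}, with $\phi=c_1^2-(t+4c_2)(\tau^2+c_0)$. Corollary~\ref{coro:inv} settles $G=C_2$. If $\Aut(X)=C_6$, the involution is not special, by Lemma~\ref{lemm:isog}. A noncyclic $G$ is excluded by Lemma~\ref{lemm:bad}(2). One case remains.

\begin{prop}
In type $2\sA_3$ with $d(X)=0$, the action of $C_4$ is never stably linearizable.
\end{prop}

\begin{proof}
Here $c_1=c_3=0$, and $c_0c_2(c_0+c_2^2)\ne0$, as $X$ has no further singularities. A generator sends $(x,y,z_+,z_-)$ to $(y,-x,z_+,-z_-)$. With $\tau=z_-+ixy$ and $\xi_\pm=x\pm iy$, the equation is
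$$
z_+^2=\tau^2-c_0-\tfrac12\tau(\xi_+^2-\xi_-^2)-c_2\xi_+\xi_-.
$$
The twist over $K=\bC(a)$ is the quadric bundle $\langle1,\phi_1,t,t\phi_2\rangle$, where $\tau=\sqrt a\,t$, $\phi_1=at^2-c_0$, and $\phi_2=at^2+c_2^2$. It is governed by $C\colon u^2=\phi_1\phi_2$ and $\beta=(t,\phi_1)$. Over $\bC(\sqrt a)$, the curve $C$ is constant and $\beta=(\sqrt a,\phi_1)$ has nonzero residue at $a=0$. So if $L/K$ is finite and $L(C)$ splits $\beta$, all ramification indices over $a=0$ are divisible by 4, and so is $[L:K]$.

Let $\tilde X$ be an equivariant smooth model containing the affine chart, on which $t$ is a morphism. Let $\Phi$ be the closure of the conic $x=y=0$. It has degree 2 over $\bP^1$, and its two boundary points are switched. Since $\mathrm{Cl}(X)$ is generated by the hyperplane class, the boundary components form a basis of $\mathrm{Pic}(\tilde X)$. Hence invariant classes have even degree on $\Phi$.

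Suppose that \eqref{eq:N} holds. Taking residues on $\tilde X_K$, we can write
$$
\dv(\delta)-t^{*}(\infty)=2D_0+\textstyle\sum_{i\ge1}D_i,
$$
where the $D_i$ are prime and $K(D_i)(C)$ splits $\beta$. By specialization, all closed points on a resolution of $D_i$ have degree divisible by 4. Pulling back the class of $\Phi$, we get $4\mid D_i\cdot\Phi$. So the right side has degree divisible by 4 on $\Phi$, while the left side has degree $-2$. Lemma~\ref{lemm:N} concludes the proof.
\end{proof}

\subsection*{Singularity types $2\sA_3$ with a plane, and $2\sD_4$}
Starting from the equations in \cite[Section 5]{CMTZ} and completing the square in $y$, we get
\begin{equation}\label{eq:plane}
z_1z_2=\phi(t)+ty^2+c\,y,
\end{equation}
with $\deg\phi=4$ for $2\sA_3$, and $\deg\phi=3$ for $2\sD_4$. Here $t$ is the projection from the invariant plane. The coordinates $t,y$ are unique up to scaling, so $G$ acts diagonally on them. Write $\sigma_z$ for $z_1\leftrightarrow z_2$. When $c=0$, write $\sigma_y$ for $y\mapsto-y$; then $\sigma=\sigma_z\sigma_y$ is elliptic, and $\phi(0)\ne0$.

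Let $P_0\subseteq P$ be the subgroup fixing $t$. Suppose that $P_0$ is generated by $\sigma_z$ or by $\sigma_y$. It fixes a conic in the generic fiber, which descends to $\bC(t)^P$ and has a point there, by Tsen's theorem. So the twisted quadric has a point over $K_P(t)$, hence over $K(t)$, by Springer's theorem. In this case $X_K$ is rational.

For $2\sA_3$, the group $G$ lies in $\langle\sigma_z\rangle\times\bG_m$, where $\nu\in\bG_m$ scales $(t,y,z_i)$ by $(\nu^2,\nu^3,\nu^4)$. A noncyclic $P$ contains $\sigma_z$ and $\sigma$, and Lemma~\ref{lemm:bad}(1) applies. Let $P=\langle\sigma_z\nu\rangle$. If $\nu\ne-1$, there is no elliptic involution and the previous paragraph applies. If $\nu=-1$, then $G=\langle\sigma\rangle$, since $\phi(0)\ne0$, and we use Corollary~\ref{coro:inv}.

For $2\sD_4$, let $\tau$ change the signs of $z_1$ and $z_2$. It is central and fixes the elliptic curve $D=\{z_1=z_2=0\}$. By \eqref{eq:H3}, an element switching the singular points has opposite eigenvalues on $\rH^{2,1}(\tilde X)$ and $\rH^{1,0}(D)$. So Proposition~\ref{prop:hodge} excludes $\tau\in G$.

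Assume that $\tau\notin G$. If some $g\in P$ sent $t$ to $-t$, it would multiply $z_1z_2$ by $-1$. Then $\tau$ would equal $g^2$ or $ghgh^{-1}$, with $h\in P$ switching the singular points. So $P=P_0$. After rescaling the $z_i$, the group $P$ is one of
$$
\langle\sigma_z\rangle,\qquad\langle\sigma,\sigma_y\rangle,\qquad\langle\sigma\rangle,\qquad\langle\sigma,\tau\sigma_y\rangle.
$$
The first case was treated above, and Lemma~\ref{lemm:bad}(1) excludes the second. Note that $\tau\sigma_y$ fixes a plane, while $\tau$ and $\sigma_y$ do not.

In the last two cases, $\sigma$ must be special, by Corollary~\ref{coro:inv}. Assume that it is. Then $G$ fixes $t$, since otherwise $\phi$ is a polynomial in $t^3$, contrary to Lemma~\ref{lemm:isog}. So $X_K$ is $Q(z_1,z_2)=\phi(t)+aty^2$, with $Q$ a binary form over $K$. Since $(z_1-z_2)/y$ is $P$-invariant, $Q$ represents $a$ over $K_P$, hence over $K$. Write $Q=\langle a,b\rangle$. Then $X_K$ is governed by $u^2=b\,t\phi$ and $(ab,t)$, and Proposition~\ref{prop:model}(b) applies.

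\section{Three singular points}\label{sect:three}

In this section we prove Theorem~\ref{thm:three}. The cubic has an equation
$$
x_1x_2x_3+x_1q_1+x_2q_2+x_3q_3+f=0,
$$
with forms $q_i\ne0$ and $f$ in $x_4,x_5$. The action lifts to the coordinates, because $\cO(3)$ and $\cO(5)$ are linearized on $\bP^4$. It is monomial in $x_1,x_2,x_3$.

The generic fiber of $X\dashrightarrow\bP^1_{x_4,x_5}$ is a cubic surface with three nodes. Resolving them and contracting the lines joining them, we get a del Pezzo surface of degree 6. Such a surface is rational if it has a zero-cycle of degree one \cite{Cor}. So any form of the fiber is rational once it has a smooth point of degree prime to 3.

Let $P$ be a Sylow 3-subgroup. If $P$ acts faithfully on $\bP^1$, the del Pezzo surface descends to the $C_1$-field $\bC(t)^P$, where it has a point. So the twisted fiber has a smooth $K_P(t)$-point, and $X_K$ is rational.

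Otherwise, some $\sigma$ of order 3 fixes $x_4$ and $x_5$. It is not diagonal, since $q_i\ne0$ would force $\sigma^2=1$. After rescaling, we get \eqref{eq:nf3}. The curve $F$ is smooth, since it avoids the singular points, and $\sigma$ is elliptic. Conversely, an elliptic element has a three-dimensional eigenspace, and so acts trivially on $\bP^1$. This proves (1).

\subsection*{Automorphisms}
For \eqref{eq:nf3}, we have $\Aut(X)=\fS_3\times\Gamma_0$, where $\Gamma_0\subset\mathrm{GL}_2$ is the stabilizer of $q$ and $f$. The curve $C_0=\tC_0/\rho$ is the double cover of $\bP^1$ with discriminant $f^2+4q^3$. As $F$ is smooth and $X$ has only three singular points, there are two possibilities:
\begin{itemize}
\item $q$ and $f$ are coprime. Then $C_0$ is smooth of genus 2, $\kappa$ is \'etale, and $\Gamma_0$ embeds in $\fS_3$ (type $3\sA_1$) or in $C_6$ (type $3\sA_2$).
\item $q=x_4^2$ and $x_4$ divides $f$ exactly once (type $3\sA_3$). Then $C_0$ has a single node, over $x_4=0$, $\kappa$ is ramified at its two preimages, and $\Gamma_0\subseteq C_4$.
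\end{itemize}
Thus $P=\langle\sigma\rangle\times P_1$, with $P_1\subseteq\Gamma_0$ of order 1 or 3. It is normal in $G$, and $G/P$ is a 2-group.

Suppose that $P_1\ne1$. If $q=x_4x_5$, then $f$ is a combination of $x_4^3$ and $x_5^3$ with nonzero coefficients. The abelian group $P$ has no fixed point on $X$, so the action is not stably linearizable. We discard this case. If $q=x_4^2$, we have the equation in Theorem~\ref{thm:three}(3), and $P_1$ fixes points on $\tC$.

It remains to show that the action is stably linearizable if and only if \eqref{eq:special} has a $P_1$-equivariant solution.

\subsection*{The algebra}
Let $\cA=\cO_{\tC_0}\rtimes\langle\rho\rangle$, an order on $C_0$, and let $e_1,e_2,e_3$ be the primitive idempotents of $\bC[\rho]$. The group $\fS_3$ acts on $\cA$ by permuting the $e_i$, with odd permutations exchanging $v_1$ and $v_2$. The group $\Gamma_0$ acts through $x_4,x_5$. We have
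$$
\Nrd\Big(\sum x_ie_i-v_1-v_2\Big)=x_1x_2x_3+q(x_1+x_2+x_3)+f,
$$
and the element in parentheses is invariant. Twist $\cA$ over $K$, and let $A$ be its generic fiber.

By this formula, $A$ splits over $X_K\times_{\bP^1}C$. Conversely, if $A$ splits over some field, a general vector of its simple module is killed by a unique element of the above form. This gives a point of the affine part of the generic fiber, which is smooth. So the fiber has a smooth point over a quadratic extension of $K(Z_1)$, and is rational over $K(Z_1)$. Thus $X_K$ is governed by $(C,A)$.

The element $\sigma$ acts trivially on $\cO_{\tC_0}$ and multiplies $\rho$ by $\zeta^{\pm1}$. So the twist for $P$ is defined over $K_1(a)$, where $K_1$ is the field attached to $P_1$, and $\beta=\pm(a)\cup\chi$. Necessity follows from Corollary~\ref{coro:nec}.

\subsection*{Stable linearizability}
Let $m$ be a $P_1$-equivariant solution of \eqref{eq:special}. The group $P$ fixes a point of $F$, so the cubic $X_{K_P}$ is unirational \cite{Kol}. Secant lines carry density of rational points down each quadratic step of $K_P/K$. Hence $X_K(K)$ and $Z_1(K)$ are dense.

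We check {\bf(V)}. Over two general points of $\bP^1$, take the pairs
$$
\{(v_1,v_2),\,(v_2,v_1)\}\quad\text{and}\quad\{(v_1,v_2),\,(\zeta v_2,\zeta^2v_1)\}
$$
on $\tC_0$. Their differences are proportional to $(1,-1)$ and $(1,-\zeta^2)$, so the four points span $\bP^3$. As $\tC_0$ is canonically embedded, they form a nonspecial divisor $\Sigma$.

In the \'etale case, we need Lemma~\ref{lemm:split} equivariantly. Let $\Gamma$ be the image of $G$ in $\Gamma_0$. We have $r_*N=0$, so $3r_*=r_*(1-\rho^2)(1-\rho)$. By averaging over $\Gamma/P_1$, we may therefore take $m$ to be $\Gamma$-equivariant. Then $C_1\subset\JJ(C)$ is $G$-stable. Define $\pi$ by $c\mapsto\hat\iota(2c-K_C)$. It is equivariant, and its degree is still prime to 3.

Lift the action to $\tC_1$, fixing the origin. Exactly one of the three lifts $\tC\to\tC_1$ of $\pi$ intertwines $v_1\leftrightarrow v_2$ with $-1$, and by uniqueness it commutes with $\Gamma$. So $\cA$ is equivariantly the pullback of $\cA_1=\cO_{\tC_1}\rtimes\langle\rho\rangle$. The twist of $\cA_1$ is split at $o$, because the origin of $\tC_1$ is a $K$-point. It satisfies {\bf(V)}, because a point on $\tC_1$ is a nonspecial divisor.

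In both cases, \eqref{eq:sstar} holds over $K_P$; for $3\sA_3$ we put the node at $t=\infty$. Thus $\chi'\cup(s_*)$ splits over $K_P(\tC\times C)$. On $C\times C$ it therefore equals $\chi\cup(h)$, for some $h$. It follows that $\beta'\cup(s_*)=\beta\cup(h)$ vanishes on $(X\times_{\bP^1}C)\times C$, over $K_P$. The degrees involved are prime to 3, so corestriction gives the same relation over $K(X\times C)$, with another $\epsilon$.

In the \'etale case, Proposition~\ref{prop:etale} concludes the proof. For $3\sA_3$, we have \eqref{eq:c} with $\delta_1=1$. At the node, $s/s_0=c$, and the residue algebra is the twist $R\subset A$ of $\bC[\rho]$. Up to a torsor under a unipotent group, $B$ is the product of $Z$ with the rational variety of $\bar j\in R^\times$, and $c=N_{R/K}(\bar j)^{-1}$ is a reduced norm. Theorem~\ref{thm:constr}(1) applies. This completes the proof of Theorem~\ref{thm:three}.

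\section{Four singular points}\label{sect:four}

We finish the proof of Theorem~\ref{thm:two}, using the equations and automorphism groups from \cite[Section 7]{CMTZ}.

\subsection*{Singularity type $2\sA_3+2\sA_1$ with $d(X)=2$}
The cubic is
$$
x_1x_2(x_3+x_4)+x_5^2(x_1+x_2+a_1x_3+a_1x_4)+x_3x_4x_5+a_2x_5^3=0.
$$
In the chart $x_3+x_4=1$, with $t=x_5$, this is \eqref{eq:plane}, with $\deg\phi=4$ and $c=\phi(0)=0$. So $G\subseteq\langle\sigma_z\rangle\times\mu_6$. As $G$ fixes no singular point, it contains $\sigma$. If $|P|=4$, Lemma~\ref{lemm:bad}(1) applies. If $3$ divides $|G|$, then $t^4\phi(1/t)$ is a polynomial in $t^3$, and $\sigma$ is not special. Corollary~\ref{coro:inv} covers the rest.

\subsection*{Singularity types $2\sA_2+2\sA_1$ and $4\sA_2$}
The singular points are the coordinate points of $\{x_5=0\}$. This hyperplane cuts out the Cayley cubic, defined by the elementary symmetric polynomial $e_3(x_1,\dots,x_4)$. Automorphisms of 2-power order are permutations of $x_1,\dots,x_4$, and double transpositions are elliptic.

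The group $P$ has no fixed point among the four. If it is not cyclic, it contains $\langle(12),(34)\rangle$, up to numbering, or all double transpositions. Here $D$ is a quartic with two nodes or cusps, so $g(D)=1$, and both cases are excluded by Lemma~\ref{lemm:bad}.

Let $\sigma=(12)(34)$. Put $x_5=1$, $d_1=x_1-x_2$, and $d_2=x_3-x_4$. For suitable translates $s_1,s_2$ of $x_1+x_2$, $x_3+x_4$, the equation reads
$$
s_2d_1^2+2kd_1d_2+s_1d_2^2=s_1s_2(s_1+s_2+c_3)+c_0+c_1s_1+c_2s_2.
$$
Put $\tau=s_1s_2$, $t=\tau-k^2$, and $y=s_1d_2+kd_1$. Multiplying by $s_1$, we obtain
$$
y^2+td_1^2=(\tau+c_1)s_1^2+(c_3\tau+c_0)s_1+\tau(\tau+c_2).
$$
This is \eqref{eq:pre}, with $\phi=(c_3\tau+c_0)^2-4\tau(\tau+c_1)(\tau+c_2)$. By Corollary~\ref{coro:inv}, $\sigma$ has to be special, and this suffices for $G=C_2$.

The action on the singular points is faithful unless $X=\{e_3+x_5^3=0\}$, where $\sigma$ is not special, by Lemma~\ref{lemm:isog}. So the only remaining case is $G=C_4$. Then $k=0$, $c_1=c_2$, and a generator acts on the generic fiber by
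$$
(h:s_1:d_1:y)\mapsto(s_1:th:y:-td_1).
$$
This similitude has multiplier $t$ and determinant $-t^2$, so it switches the rulings. The twisted fiber over $K=\bC(a)$ is therefore the Weil restriction of a conic over $K(C)=\bC(t)(u)$, where $u^2=a\,t\phi$.

The class $\beta$ of this conic is unramified on the $u$-line over $\bC(t)$, away from $0$ and $\infty$. So $\beta=(u,g)$, with $g\in\bC(t)^\times$. Its corestriction $(a,g)$ is the class of the twisted ambient $\bP^3$. The fourth power of our matrix is $t^2$, so the latter is the class of the degree 4 symbol algebra $(a,t^2)_4$, which is $(a,t)$. Hence $\beta=(u,t)$, and Proposition~\ref{prop:model}(c) applies.

\section{Examples}\label{sect:exam}

\begin{prop}
Consider a smooth connected family of elliptic elements with $g(C)=1$, in which $C$ or $F$ varies. The special members are dense in the Euclidean topology.
\end{prop}

\begin{proof}
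The automorphism $\rho$ has two fixed points. Topologically, it is a rotation of a sphere permuting $p$ handles, so $\rH_1(\tC,\bZ)$ is free over $\bZ[\rho]$. Since $r_*N=0$, equation \eqref{eq:special} has a solution $m$ on integral homology. As $p-N$ is a multiple of $1-\rho$, such an $m$ is holomorphic if and only if $\nu=m\kappa^*$ is. Adding $n\kappa_*$ to $m$ changes $\nu$ by $pn$. So it suffices that some integer matrix in a fixed class modulo $p$ takes the period of $C$ to that of $F$.

At a given parameter, choose a real matrix of positive determinant which does this, but not identically on the family. This is possible, since the periods are not both constant. Approximate it projectively by matrices in the given class, and apply Hurwitz's theorem.
\end{proof}

This applies, for instance, to the types $2\sA_4$ and $2\sD_4$, where $\phi$ is a general cubic, and to $3\sA_3$, with $q=x_4^2$ and $f=x_4x_5^2+cx_4^3$.

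\begin{exam}
Take
$$
q=2x_4^2+cx_5^2,\qquad f=x_5^3-6cx_4x_5^2-20x_4^3.
$$
The cubic \eqref{eq:nf3} has three nodes for general $c$. For $c=0$, it is \eqref{eq:example}, of type $3\sA_2$. Put $y_j=x_4+\zeta^jv_1+\zeta^{-j}v_2$, for $j=1,2,3$, and $y_4=-3x_4$. Then $\tC$ is given by
$$
\sum y_j=\sum y_j^2+6cx_5^2=\sum y_j^3+3x_5^3=0.
$$
So $\fS_4$ acts on $\tC$, the automorphism $\rho$ is a 3-cycle, and $r$ is the quotient by $(12)$.

Composing $r_{12}=r_*$ with even permutations, we get homomorphisms $r_{ij}$, indexed by ordered pairs. The transposition $(34)$ acts on $F$ nontrivially and with fixed points, so $r_{ji}=-r_{ij}$. The relation $r_*N=0$ gives $r_{ij}+r_{jk}+r_{ki}=0$. Hence
$$
r_{12}=r_{14}-r_{24}=r_{14}\circ(1-\rho_*^{\pm1}),
$$
and $\sigma$ is special. By Theorem~\ref{thm:three}, the action of $\fS_3$ is stably linearizable. For $c=0$, this solution commutes with $x_5\mapsto\zeta x_5$, so the same holds for $\fS_3\times C_3$.
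\end{exam}

\end{document}
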